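# A Short Road to the Mirage of Market Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much must one know about the behaviour of customers to prove that competing service providers will divide a market between them? Gonczarowski and Tennenholtz studied a two-stage game in which providers choose levels of service and customers then choose the least congested acceptable provider. They showed that the providers have an essentially unique Nash equilibrium, that it is super-strong, that it splits the market, and that sequential better-response dynamics reach it. We give a short, self-contained proof of these results. It rests on one inequality comparing two customer equilibria, and it treats identical and heterogeneous providers together. It also shows that sequential best-response dynamics among $n$ providers converge in two rounds, improving the original bound of $n$. One existence assertion, originally stated without proof for heterogeneous providers, can fail when the customer distribution has atoms. We give a counterexample and the exact condition under which the assertion holds.

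## 1. Introduction

### 1.1. Setting

**1.1.1. Choosing a Provider.** Consider the following market, introduced by Gonczarowski and Tennenholtz [3], henceforth GT. Each of $n$ internet service providers announces a latency. Each of a continuum of customers has a latency limit, and subscribes to a least congested provider among those that meet it. The congestion at a provider is an increasing function of its number of subscribers. This function may vary between providers, for instance because their bandwidths differ.

**1.1.2. Choosing a Latency.** A provider wants as many subscribers as possible. Between two latencies that bring the same number, it prefers the higher one, which is cheaper to offer. The main theorem of GT, their Theorem 1.2, describes the outcome. (We use the numbering of the February 2015 revision of [3].)

**Theorem 1.1** (Informal version of Theorem 4.4, Corollary 4.5 and Theorem 5.1).

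1. *Nash equilibria among the providers exist, with at most one for each ordering of the latencies. There is exactly one for each ordering if the providers are identical. The same holds for heterogeneous providers and an atomless customer distribution, provided that any providers whose equilibrium share is zero are placed last.*
2. *Every Nash equilibrium is super-strong.*
3. *A provider's number of subscribers does not depend on the equilibrium.*

GT state the heterogeneous case of Part 1 for all distributions. Example 5.2 shows that it is false in that generality.

The equilibrium is also reached by myopic play (GT Theorem 1.3). Suppose that providers move one at a time, and call a stretch of play in which each gets a turn a *round*.

**Theorem 1.2** (Informal version of Theorem 4.9).

1. *If each move is a best response or gains at least a fixed amount $\delta>0$ of subscribers, then play reaches a Nash equilibrium in finitely many steps and stays there.*
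2. *If each move is a best response, then two rounds suffice.*

**1.1.3. The Apparent Allocation.** Although no provider cooperates with any other, the outcome looks like an agreement not to compete (GT Theorem 1.4).

**Theorem 1.3** (Informal version of Theorem 4.6). *In equilibrium the customers, sorted by latency limit, fall into consecutive slices, one per provider. Each provider offers the worst latency that its slice will tolerate.*

From here on we follow GT in speaking of *producers*, *consumers* and *loads*.

### 1.2. What Makes the Proof Short

GT build consumer equilibria from a system of communicating vessels. They then prove that loads are monotone in a producer's own strategy, quasiconvex in the strategies of others, and Lipschitz. Super-strong stability further requires a canonical form for equilibria and a theorem on dynamics. Convergence is proved by tracking the quantile of the largest strategy. These proofs are given for identical producers, and the heterogeneous case is said to be similar.

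We never compute the loads at a general profile. Given two consumer equilibria, we look only at the producers whose congestion has fallen through a given level. Unless a change of strategy interferes, these producers keep, as a group, all the consumers they had, so they cannot all have lost load. This is Lemma 3.2.

That one lemma gives the uniqueness of loads, stability against coalitions, the existence of best responses, and the convergence of dynamics. A count of the consumers available to a set of producers then locates the equilibria. No result of [3] or of any other paper is assumed.

### 1.3. Related Work

The model, the main theorems and the formula for the equilibrium are due to GT [3]. So is the plan of first analysing loads alone and then breaking ties. Theorem 4.3 below restates their results on the first step, and its counting argument is close to their proof of GT Theorem 4.6. Our arguments for the market split and for the final round of the dynamics condense theirs. Their later paper [4] extends the hydraulic analysis of the consumer game, but does not treat the producer game.

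The closest precedent for our comparison lemma is due to Krogmann, Lenzner, Molitor and Skopalik [6, Section 2.2], who study identical facilities and finitely many load-balancing clients on a graph. They show that when one facility moves, no other facility's load drops below the mover's new load. They deduce convergence from a lexicographic potential and the finiteness of the set of possible loads. Our Corollary 3.4 is a version of their statement for several movers, heterogeneous producers and arbitrary measures. The link between lexicographic improvement and coalitional stability is developed by Harks, Klimm and Möhring [5].

We obtain consumer equilibria by minimizing the potential of Beckmann, McGuire and Winsten [2]. Summing over the resources whose load has dropped is a familiar way to prove uniqueness of loads in congestion games, and we apply it across two different games. Stability against coalitions goes back to Aumann [1].

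## 2. Notation

Fix $n\ge1$ and a finite Borel measure $\mu$ on $\mathcal T\triangleq[0,1]$. Put $M\triangleq\mu(\mathcal T)$.

**Definition 2.1** (Notation).

- *(Producers).* The set of producers is $\mathbb P_n\triangleq\{0,\dots,n-1\}$. For a vector $v$ and $K\subseteq\mathbb P_n$, we write $v_K\triangleq\sum_{j\in K}v_j$.
- *(Profiles).* A *profile* is a vector $t\in\mathcal T^{\mathbb P_n}$. Profiles are compared coordinatewise, and $(t_{-j},x)$ is $t$ with $t_j$ replaced by $x$. When two profiles $t,t'$ are compared, $j$ is a *mover* if $t_j\ne t'_j$.
- *(Orders).* An *order* $\pi$ is a linear ordering of $\mathbb P_n$. It *sorts* $t$ if $t_i\le t_j$ whenever $i$ precedes $j$.
- *(Intervals).* The interval $[x,y)$ is empty if $y\le x$.
- *(Quantiles).* Let $F(x)\triangleq\mu([0,x))$. For $m\in[0,M]$, let $Q(m)\triangleq\max\{x\in\mathcal T\mid F(x)\le m\}$.

The maximum exists because $F$ is nondecreasing and left-continuous with $F(0)=0$. The function $Q$ is nondecreasing, $Q(M)=1$, and

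$$x\le Q(m)\iff \mu([x,1])\ge M-m. \tag{1}$$

If $\mu$ is atomless, then $F(Q(m))=m$ by the intermediate value theorem.

## 3. Prelude: The Consumer Game

This section contains all that we need to know about consumers. Proofs are in Appendix A.1.

Each producer $j$ has a continuous, strictly increasing function $f_j:[0,\infty)\to\mathbb R$. Products are *homogeneous* if $f_j(x)=x$ for all $j$. We assume this only where we say so.

**Definition 3.1** (Consumer Equilibrium). Let $t$ be a profile. A consumer of *type* $d\in\mathcal T$ *accepts* producer $j$ if $t_j\le d$.

1. A *consumption profile* is a measurable map $s:\mathcal T\to[0,1]^{\mathbb P_n}$ such that $s_j(d)=0$ unless $d$ accepts $j$, and $\sum_j s_j(d)=1$ if $d$ accepts some producer. Type $d$ *buys from* $j$ if $s_j(d)>0$.
2. The *load* on $j$ is $\ell_j\triangleq\int s_j\,d\mu$, and its *congestion* is $c_j\triangleq f_j(\ell_j)$.
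3. We call $s$ a *consumer equilibrium* if $c_j\le c_i$ whenever some type buys from $j$ and accepts $i$.

These are the mixed-consumption Nash equilibria of GT, and they include the pure ones.

**Lemma 3.2** (Comparison). *Let $s,s'$ be consumer equilibria for profiles $t,t'$, with loads $\ell,\ell'$ and congestions $c,c'$. Let $k\in\mathbb P_n$. If $c'_j>c'_k$ for every mover $j\ne k$, then*

$$\ell_k-\ell'_k\le\mu([t_k,t'_k)).$$

**Theorem 3.3** (Loads are Well Defined). *Every profile has a consumer equilibrium, and all its consumer equilibria have the same loads.*

We may therefore write $\ell_j(t)$ and $c_j(t)$. We mostly use Lemma 3.2 in the following form.

**Corollary 3.4** (Floors are Preserved). *Let $t,t'$ be profiles and let $h\in\mathbb R$. Suppose that $c_j(t')\ge h$ for every mover $j$. Then $c_k(t)\ge h$ implies $c_k(t')\ge h$, for every $k$.*

## 4. The Producer Game

Proofs for this section are in Appendices A.2 and A.3.

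**Definition 4.1** (Producer Game). Each producer $j$ chooses $t_j\in\mathcal T$ and seeks to maximize the pair $(\ell_j(t),t_j)$ lexicographically. A profile is a *Nash equilibrium* if no producer gains by deviating alone. It is *super-strong* if no coalition has a deviation from which some member gains and no member loses.

GT call these preferences *fine*, and call preferences that depend on the load alone *coarse*.

### 4.1. Coarse Preferences (Balanced Profiles)

**Definition 4.2** (Share; Balanced Profile).

1. The *share* of producer $j$ is $a_j\triangleq\ell_j(0,\dots,0)$. (GT write $\tilde\ell_j$.) The shares sum to $M$.
2. Producer $j$ is *short* at $t$ if $\ell_j(t)<a_j$. A profile is *balanced* if no producer is short. Since loads sum to at most $M$, this means that $\ell_j(t)=a_j$ for all $j$.
3. For an order $\pi$, let $m^\pi_j$ be the total share of the producers that precede $j$. Define the profile $t^\pi$ by
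$$t^\pi_j\triangleq Q(m^\pi_j).$$
Since $Q$ is nondecreasing, $\pi$ sorts $t^\pi$.

**Theorem 4.3** (Balanced Profiles).

1. *A producer that plays $0$ is never short.*
2. *If $t\le t^\pi$ for some order $\pi$, then $t$ is balanced. If $t$ is balanced, then $t\le t^\pi$ for every $\pi$ that sorts $t$. In particular, every profile below a balanced profile is balanced.*
3. *If $t$ is balanced and no mover is short at $t'$, then $t'$ is balanced.*

By Parts 1 and 3, the balanced profiles are exactly the equilibria under coarse preferences.

### 4.2. Fine Preferences

**4.2.1. Static Analysis.** Breaking ties selects the balanced profiles that cannot be raised.

**Theorem 4.4** (Nash Equilibria are Super-Strong and Determined by their Order). *For a profile $t$, the following are equivalent.*

- (a) *$t$ is a Nash equilibrium.*
- (b) *$t=t^\pi$ for every order $\pi$ that sorts $t$.*
- (c) *$t$ is a maximal balanced profile.*
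- (d) *$t$ is super-strong.*

*Such a profile exists, and in every such profile the load on each producer $j$ is $a_j$.*

The homogeneous case is GT Theorem 4.28.

**Corollary 4.5** (Homogeneous Products). *For homogeneous products and any $\mu$, the Nash equilibria are exactly the permutations of $\bigl(Q(jM/n)\bigr)_{j\in\mathbb P_n}$. They are super-strong, and give each producer the load $M/n$.*

The next theorem contains GT Theorem 4.31 and Remark 4.32, together with their heterogeneous versions.

**Theorem 4.6** (Market Split). *Let $\mu$ be atomless, let $t$ be a Nash equilibrium sorted by $\pi$, and let $s$ be a consumer equilibrium for $t$. For each $j$, let*

$$D_j\triangleq\{d\in\mathcal T\mid m^\pi_j<F(d)<m^\pi_j+a_j\}.$$

*Then $\mu(D_j)=a_j$, and $s_j(d)=1$ for $\mu$-almost all $d\in D_j$. If $a_j>0$, then $t_j$ is the largest strategy acceptable to almost all of $D_j$.*

**4.2.2. Dynamics.**

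**Definition 4.7** (Sequential Dynamics; Round). A *sequential dynamic* starts at an arbitrary profile. At each step one *active* producer may change its strategy, and every producer is active infinitely often.

1. It is a *best-response dynamic* if the active producer always plays a best response under fine preferences.
2. For $\delta>0$, it is a *$\delta$-better-response dynamic* if the active producer always either plays such a best response or increases its load by at least $\delta$.
3. We cut the steps, from the start, into consecutive *rounds*. Each round ends as soon as every producer has been active in it.

The following is GT Proposition 4.34. It shows that such dynamics exist from every starting profile.

**Proposition 4.8** (Best Responses Exist). *Each producer has a unique best response to any strategies of the others.*

Put $\lambda\triangleq\min_j f_j(a_j)$ and $\lambda_0\triangleq\min_j f_j(0)$. Given $\delta>0$, put

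$$\eta\triangleq\min\{f_j(x+\delta)-f_j(x)\mid j\in\mathbb P_n,\ 0\le x\le M\}.$$

By compactness, $\eta>0$.

**Theorem 4.9** (Sequential Dynamics Converge Fast).

1. *Every sequential $\delta$-better-response dynamic reaches a Nash equilibrium within $\lceil(\lambda-\lambda_0)/\eta\rceil+1$ rounds. For homogeneous products this bound is $\lceil M/(\delta n)\rceil+1$.*
2. *Every sequential best-response dynamic reaches a Nash equilibrium within $\min\{n,2\}$ rounds.*

*In both cases the profile never changes afterwards.*

For homogeneous products, GT obtain the bounds $n\lceil M/(\delta n)\rceil+1$ and $n$ (see their Corollary 4.35 through Corollary 4.38). They indicate a refinement of the first, and conjecture that tighter bounds hold. Theorem 4.9 confirms this for sequential dynamics. It also drops the Lipschitz condition that GT place on the $f_j$ for $\delta$-better responses.

**Example 4.10** (Two Rounds may be Needed). Take three homogeneous producers and the uniform measure. Start at $(1,1,1)$, and let producers $0,1,2$ best-respond in turn. Producer $0$ gets the load $1-x$ by playing $x$, so it plays $0$. Producer $1$ then gets $\min\{\frac12,1-x\}$, so it plays $\frac12$. By Theorem 4.3, producer $2$ then gets $\frac13$ if $x\le\frac13$ and less otherwise, so it plays $\frac13$. By Corollary 4.5, the resulting profile $(0,\frac12,\frac13)$ is not an equilibrium.

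## 5. Heterogeneous Products

Theorems 4.4, 4.6 and 4.9 already cover heterogeneous products. It remains to say which orders occur in equilibrium. Call an order *admissible* if all producers of positive share precede all producers of share zero. The following is proved in Appendix A.4.

**Theorem 5.1** (Equilibrium Orders).

1. *Every Nash equilibrium equals $t^\pi$ for some admissible $\pi$.*
2. *A Nash equilibrium sorted by $\pi$ exists iff $t^\sigma=t^\pi$ for every order $\sigma$ that sorts $t^\pi$. It is then unique and equal to $t^\pi$.*
3. *If $\mu$ is atomless, then this condition holds for every admissible $\pi$. If, in addition, $F$ is strictly increasing, then $t^\pi_j$ is the unique solution of $F(x)=m^\pi_j$.*

Theorems 4.4 and 5.1 give every assertion of GT Theorem 5.2 but one, namely that each admissible order has an equilibrium even when $\mu$ has atoms. That assertion is false, because an atom can create a tie between producers with different shares.

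**Example 5.2** (An Admissible Order with No Equilibrium). Let $\mu$ put mass $\frac12$ on each of $0$ and $1$. Take two producers with $f_0(x)=3x$ and $f_1(x)=x$. The shares are $(\frac14,\frac34)$, so both orders are admissible. Since $Q(0)=Q(\frac14)=0$, the only candidate for an equilibrium with $t_0\le t_1$ is $(0,0)$.

Now let producer $0$ move to $1$. Send type $0$ to producer $1$, and split type $1$ evenly. The loads are $(\frac14,\frac34)$ and both congestions are $\frac34$, so this is a consumer equilibrium. Producer $0$ has kept its load and raised its strategy. Hence $(0,0)$ is not a Nash equilibrium.

## 6. Discussion

The proof traces the apparent collusion to two facts. Each producer can secure its share alone, and producers that end up with at least their shares cannot push anyone else below theirs. Competition for load therefore stops after one round of best responses. In the second round each producer degrades its service as far as its share allows, and this draws the boundaries between the slices.

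We have not revisited the further results of [3], such as those on efficient computation, mixed producer strategies, simultaneous moves and several goods. In particular, the hydraulic construction gives an algorithm for the loads, which our argument does not.

## Appendix A. Proofs

### A.1. Proofs for Section 3

**Proof of Lemma 3.2.** We may assume that $\ell'_k<\ell_k$. Put

$$h\triangleq c'_k,\qquad K\triangleq\{j\mid c'_j\le h<c_j\},\qquad I\triangleq[t_k,t'_k).$$

Then $k\in K$, and $\ell'_j<\ell_j$ for all $j\in K$. By hypothesis, no producer $j\ne k$ with $c'_j\le h$ has moved.

Suppose that a type $d\notin I$ buys from some $j\in K$ under $s$. Then $d$ still accepts $j$ at $t'$: either $j$ has not moved, or $j=k$, in which case $d\ge t_k$ and $d\notin I$ give $d\ge t'_k$.

Let $i$ be any producer from which $d$ buys under $s'$. Then $c'_i\le c'_j\le h$. If $i\ne k$, then $i$ has not moved, so $d$ accepted $i$ at $t$, and therefore $c_i\ge c_j>h$. Thus $i\in K$, whether or not $i=k$.

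We have shown that for $d\notin I$, $s_K(d)>0$ implies $s'_K(d)=1$. Hence $s_K-s'_K\le\mathbf 1_I$ everywhere, and integrating gives

$$\ell_k-\ell'_k\le\ell_K-\ell'_K\le\mu(I).\qquad\blacksquare$$

**Proof of Theorem 3.3.** For uniqueness, apply Lemma 3.2 with $t'=t$. It gives $\ell_k\le\ell'_k$ for all $k$, and the reverse inequality follows by symmetry.

For existence, group the types that accept some producer according to the set of producers they accept. This gives finitely many intervals. Assign to each group a probability vector on its accepted producers so as to minimize

$$\Phi\triangleq\sum_j\int_0^{\ell_j}f_j(x)\,dx.$$

A minimizer exists by compactness. No group of positive mass buys from $j$ while accepting some $i$ with $c_i<c_j$, since shifting its load from $j$ to $i$ would change $\Phi$ at the rate $c_i-c_j<0$. Finally, reassign each group of mass zero to a least congested producer that it accepts. This changes no load and yields a consumer equilibrium. $\blacksquare$

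**Proof of Corollary 3.4.** Suppose that $c_k(t')<h$. Then $k$ is not a mover, and $c_j(t')>c_k(t')$ for every mover $j$. Lemma 3.2 gives $\ell_k(t)\le\ell_k(t')$, so $c_k(t)<h$. $\blacksquare$

### A.2. Proofs for Section 4.1

**Proof of Theorem 4.3.** At $(0,\dots,0)$ every type accepts every producer. So each producer of positive share has the least congestion there, which is $\lambda=\min_i f_i(a_i)$. It follows that, for every profile $t$,

$$j\text{ is short at }t\iff c_j(t)<\lambda. \tag{2}$$

Indeed, if $j$ is short, then $a_j>0$ and $c_j(t)<f_j(a_j)=\lambda$. Otherwise $c_j(t)\ge f_j(a_j)\ge\lambda$. Part 3 is now Corollary 3.4 with $h=\lambda$.

Let $L$ be the set of producers that are short at $t$, and suppose that $j\in L$. Every type in $[t_j,1]$ accepts $j$, so by (2) it buys only from members of $L$. Hence

$$\mu([t_j,1])\le\ell_L(t)<a_L. \tag{3}$$

Since $a_L\le M$, this rules out $t_j=0$ and proves Part 1.

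For Part 2, fix an order $\pi$. If $t$ is not balanced, let $j$ be the first member of $L$ in $\pi$. Then $a_L\le M-m^\pi_j$, so (3) and (1) give $t_j>t^\pi_j$. Thus every $t\le t^\pi$ is balanced.

Conversely, let $t$ be balanced and sorted by $\pi$. Any producer $j$ and its successors carry a total load of $M-m^\pi_j$, all of it from types in $[t_j,1]$. By (1), $t_j\le t^\pi_j$. $\blacksquare$

### A.3. Proofs for Section 4.2

**A.3.1. Static Analysis.**

**Proof of Theorem 4.4.**

(a)⇒(b). A short producer would gain by playing $0$, so $t$ is balanced. If $\pi$ sorts $t$, then $t\le t^\pi$. For each $j$, the profile $(t_{-j},t^\pi_j)$ also lies below $t^\pi$, and so is balanced. Thus $j$ can raise its strategy to $t^\pi_j$ without losing load, which forces $t_j=t^\pi_j$.

(b)⇒(c). Since $t$ has the form $t^\pi$, it is balanced. Let $u\ge t$ be balanced. Put $t'\triangleq t+\varepsilon(u-t)$, with $\varepsilon\in(0,1]$ so small that every strict inequality between coordinates of $t$ persists in $t'$. Then $t'\le u$ is balanced, and any order $\pi$ that sorts $t'$ also sorts $t$. Hence $t'\le t^\pi=t$, so $u=t$.

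(c)⇒(d). Suppose that a coalition deviates to $t'$ and no member loses. Then no mover is short, so $t'$ is balanced by Theorem 4.3(3). All loads are therefore unchanged, and so no mover can have lowered its strategy. Thus $t'\ge t$. By maximality $t'=t$, and no member gains.

(d)⇒(a). Consider coalitions of one producer.

Finally, by Theorem 4.3(2), any maximal member of the finite set of profiles $t^\pi$ satisfies (c). The loads in any profile satisfying (c) are the shares. $\blacksquare$

**Proof of Corollary 4.5.** At $(0,\dots,0)$, splitting every type evenly is a consumer equilibrium, so $a_j=M/n$ for all $j$. Condition (b) now says exactly that the sorted strategies are $Q(0),Q(M/n),\dots,Q((n-1)M/n)$. $\blacksquare$

**Proof of Theorem 4.6.** Relabel the producers so that $\pi$ is $0,1,\dots,n-1$. Write $m_j\triangleq m^\pi_j$, $m_n\triangleq M$ and $t_n\triangleq1$. By Theorem 4.4, $t_j=Q(m_j)$, and so $F(t_j)=m_j$, for all $j\le n$.

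The interval $[t_j,t_{j+1})$ therefore has mass $a_j$ and contains $D_j$. The rest of this interval lies in two level sets of $F$, which are null because $\mu$ is atomless. So we may replace $D_j$ by $[t_j,t_{j+1})$.

Producers $j,\dots,n-1$ sell only to types in $[t_j,1]$, and their total load is $M-m_j=\mu([t_j,1])$. Hence almost every type in $[t_j,1]$ buys only from them. Among these producers, a type $d\in[t_j,t_{j+1})$ accepts only $j$. So $s_j(d)=1$ for almost all such $d$.

Every type in $[t_j,t_{j+1})$ accepts the strategy $t_j$. If $x>t_j$, then $F(x)>m_j$, and the types in this interval that reject $x$ have mass $\min\{F(x)-m_j,\,a_j\}$. This is positive when $a_j>0$. $\blacksquare$

**A.3.2. Dynamics.**

**Proof of Proposition 4.8.** Fix $k$ and $t_{-k}$, and put $g(x)\triangleq\ell_k(t_{-k},x)$. Since no other producer moves, Lemma 3.2 gives $g(x)\le g(y)+\mu([x,y))$ for all $x,y\in\mathcal T$. For fixed $y$, the last term tends to $0$ as $x\to y$. So $g$ is upper semicontinuous, and its maximizers form a nonempty compact set. The largest maximizer is the unique best response. $\blacksquare$

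**Proof of Theorem 4.9.**

*Reaching a balanced profile.* Suppose that all congestions are at least $h$ when a round begins, where $h\le\lambda$. Put $h'\triangleq\min\{\lambda,h+\eta\}$ in Part 1 and $h'\triangleq\lambda$ in Part 2. In both cases $h'\ge h$.

An active producer with congestion at least $h$ ends its step with congestion at least $h'$. Indeed, a best response gives congestion at least $\lambda$, by Theorem 4.3(1) and equation (2), while a gain of $\delta$ in load adds at least $\eta$.

Now apply Corollary 3.4 at each step of the round. With the floor $h$, it shows inductively that all congestions stay at least $h$. With the floor $h'$, it shows that a producer that has been active keeps congestion at least $h'$. So all congestions are at least $h'$ when the round ends.

Initially all congestions are at least $\lambda_0$. By (2), the profile is therefore balanced after $\lceil(\lambda-\lambda_0)/\eta\rceil$ rounds in Part 1, and after one round in Part 2.

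*One more round.* A step never lowers the active producer's load. By Theorem 4.3(3), all later profiles are thus balanced, and no load changes again. Every later step is therefore a best response, and does not lower the active producer's strategy. So from now on the profiles are nondecreasing.

Let $u$ be the profile after one more round, and let $v\ge u$ be balanced. Fix $j$, and let $w\le u$ be the profile just after a step of $j$ in that round. The profile $(w_{-j},v_j)\le v$ is balanced, so $v_j$ would have given $j$ the same load as its best response $w_j$. Hence $v_j\le w_j\le u_j$.

It follows that $u$ is a maximal balanced profile, and so a Nash equilibrium by Theorem 4.4. Once any Nash equilibrium is reached, all later profiles are balanced and lie above it, so by maximality they equal it.

If $n=1$, the first best response is already an equilibrium. For homogeneous products, $\lambda=M/n$, $\lambda_0=0$ and $\eta=\delta$. $\blacksquare$
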